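\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Snap}{\mathrm{Snap}}
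\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\title{Chow rings of matroids detect realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Chow ring of a matroid comes from complex geometry. Let $M$ be a loopless matroid of rank at least $4$. We show that its Chow ring embeds as a graded algebra in the numerical Chow ring of a smooth complete complex variety, of any dimension, if and only if $M$ is realizable over $\C$. The embedding is not assumed to come from a morphism or to respect any notion of positivity. Realizability is also equivalent to the $K$-ring of $M$ being a numerical $K$-ring, to its Chow ring being the cohomology ring of a compact K\"ahler manifold, and to its volume polynomial being that of the N\'eron--Severi space of a smooth projective variety. The bound on the rank is sharp. In positive characteristic, an embedding forces $M$ to be algebraic.

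The main step is a criterion which deduces the nefness of divisor classes from the relations they satisfy. As applications, we show that the Chow ring of the V\'amos matroid does not embed in a numerical Chow ring in any characteristic, and we give numerical Chow rings which occur in exactly one characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The Chow ring of a matroid was modelled on a variety. De Concini and Procesi \cite{DCP95} computed the cohomology of the wonderful compactification of a hyperplane arrangement complement, and Feichtner and Yuzvinsky \cite{FY04} turned the answer into a ring $A(M)$ defined for every loopless matroid $M$. Adiprasito, Huh, and Katz \cite{AHK18} proved that $A(M)$ satisfies Poincar\'e duality, the hard Lefschetz theorem and the Hodge--Riemann relations, whether or not $M$ is realizable. Larson, Li, Payne, and Proudfoot \cite{LLPP24} added a $K$-ring $K(M)$ with an Euler characteristic. Dupraz, Gross, and Monin \cite{DGM26} placed these rings in a general theory of Frobenius quotients. In that theory $A(M)$ and $K(M)$ are determined by a volume polynomial $\Vol_M$ and a Snapper polynomial $\Snap_M$, and they carry Chern classes, $\lambda$-operations, Serre duality and a Riemann--Roch theorem, just like the numerical rings $A_\num(X)$ and $K_\num(X)$ of a smooth complete variety $X$.

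One may therefore ask whether the rings of a non-realizable matroid are the rings of some variety after all. In rank $3$ they always are (Example~\ref{ex:rank-three}). In general, the closest result we know is \cite[Theorem 5.12]{AHK18}: a matroid is realizable if and only if there is a \emph{morphism} from a smooth projective variety to the toric variety of its Bergman fan which induces an isomorphism of integral Chow rings. Such a morphism supplies effective divisors, nef classes and rational functions. An abstract isomorphism of rings supplies none of these, and it need not relate the two ample cones. Moreover, $A(M)$ satisfies the K\"ahler package, so the usual Hodge-theoretic obstructions say nothing.

We answer the question over $\C$. From rank $4$ on, the abstract ring already detects realizability, and it does so even as a subring and with real coefficients.

\begin{theorem}\label{intro_thm:main}
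Let $M$ be a loopless matroid of rank $d+1\geq 4$. The following are equivalent:
\begin{enumerate}
\item $M$ is realizable over $\C$.
\item There is an injective homomorphism of graded $\R$-algebras $\R A(M)\to \R A_\num(X)$ for some smooth complete complex variety $X$, of any dimension.
\item $\R A(M)\cong \R A_\num(X)$ as $\R$-algebras for some smooth complete complex variety $X$.
\item $\R K(M)\cong \R K_\num(X)$ as $\R$-algebras for some smooth complete complex variety $X$.
\item There is a degree-doubling isomorphism of $\R$-algebras $\R A(M)\cong H^\bullet(X,\R)$ for some compact K\"ahler manifold $X$.
\item There are a smooth projective complex variety $X$ of dimension $d$ and a surjective linear map $\varphi\colon \R A^1(M)\to N^1(X)$ with $\varphi(a)^d=\deg_M(a^d)$ for all $a$.
\end{enumerate}
\end{theorem}

Almost all matroids are non-realizable \cite{Nel18}, so these conditions almost always fail. The essential implication is from (2) to (1), and it has a version in every characteristic. Recall that a matroid is \emph{algebraic} over a field if it records the algebraic dependencies among some elements of a field extension.

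\begin{theorem}\label{intro_thm:embedding}
Let $M$ be a loopless matroid of rank at least $4$, and let $X$ be a smooth complete variety over an algebraically closed field $\Bbbk$. Suppose that there is an injective homomorphism of graded $\R$-algebras $\R A(M)\to\R A_\num(X)$.
\begin{enumerate}
\item If $\Bbbk$ has characteristic $0$, then $M$ is realizable over $\Bbbk$.
\item If $\Bbbk$ has characteristic $p>0$, then $M$ is algebraic over $\overline{\F}_p$.
\end{enumerate}
\end{theorem}

In positive characteristic this is a necessary condition only; see Question~\ref{q:char-p}. It is enough for the following applications.

\begin{corollary}\label{intro_cor}
\begin{enumerate}
\item[]
\item The real Chow ring of the V\'amos matroid is not a graded subalgebra of $\R A_\num(X)$ for any smooth complete variety $X$ over any algebraically closed field.
\item For every prime $p$ there is a smooth projective rational variety $W$ in characteristic $p$ such that $\R A_\num(W)$ is not a graded subalgebra of $\R A_\num(X)$ for any smooth complete variety $X$ in any other characteristic.
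\end{enumerate}
\end{corollary}

The difficulty in Theorem~\ref{intro_thm:embedding} is to obtain positivity from ring relations alone. We do this with the following criterion, in which no matroid appears.

\begin{theorem}[Theorem~\ref{thm:nef}]\label{intro_thm:nef}
Let $y_1,y_2,y_3$ be real divisor classes on a smooth projective threefold with $y_1y_2y_3\neq0$. Suppose that $y_i^2D=0$ and $y_iy_jD\geq 0$ for all $i,j$ and all prime divisors $D$. Then, up to a common sign, the classes $y_1,y_2,y_3$ are nef.
\end{theorem}

The ring $A(M)$ contains a class $h_{ij}$ of square zero for each pair of elements $i,j$. When $M$ is realized by linear forms $u_i$, it is the class of a fiber of the map $u_j/u_i$ to $\p^1$. Given an embedding, Theorem~\ref{intro_thm:nef} shows that the images of the $h_{ij}$ are nef, up to sign. An equality case of the Hodge index theorem then produces two disjoint effective divisors in a multiple of each $h_{ij}$, compatibly for all pairs. Over $\C$ these are the residues of logarithmic $1$-forms, and the values of the forms at a general point realize $M$.

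Several of our tools have precedents. Lemma~\ref{lem:morse} is a reverse Khovanskii--Teissier inequality in the spirit of Popovici \cite{Pop16} and Lehmann--Xiao \cite{LX17}; the difference is that one class is not known to be nef. Lemma~\ref{lem:exceptional} belongs to the theory of Shenfeld--van Handel \cite{SvH23} and Hu--Xiao \cite{HX23}, and over $\C$ it is closely related to the much more general \cite[Theorem 1.10]{Hu26}. Logarithmic forms were used to study disjoint divisors by Pereira \cite{Per06}, following work of Totaro \cite{Tot00}. Realizing a matroid by differentials goes back to Ingleton \cite{Ing71}, and constraining a Hodge structure by the ring structure is a method of Voisin \cite{Voi08}.

\medskip

In Section~\ref{sec:matroids} we collect the relations in $A(M)$ that we need and show that the ring determines its grading. Section~\ref{sec:square-zero} is independent of matroids and contains the proof of the nefness criterion. In Section~\ref{sec:realization} we prove Theorems~\ref{intro_thm:embedding} and~\ref{intro_thm:main}. Section~\ref{sec:examples} treats rank $3$, Snapper polynomials and Corollary~\ref{intro_cor}.

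\subsection*{Notation}
Varieties are integral and are defined over an algebraically closed field $\Bbbk$.
\begin{center}
\begin{tabular}{r|l}
$\R R$ & $\R\otimes_\Z R$, for a ring or abelian group $R$\\
$A_\num(X)$, $K_\num(X)$ & the Chow ring and $K$-ring modulo numerical equivalence\\
$N^1(X)$ & real Cartier divisors modulo numerical equivalence\\
$\equiv$ & numerical equivalence\\
$\vol(L)$ & the volume of a class $L\in N^1(X)$\\
$\ell$ & the class of an ample line bundle\\
$M$ & a loopless matroid of rank $d+1$ on the ground set $E$
\end{tabular}
\end{center}
\medskip

An \emph{alteration} is a proper, surjective, generically finite morphism. Every complete variety has a smooth projective alteration \cite{dJ96}. We omit pullbacks along alterations from the notation, and we identify a product of top degree on a variety with its intersection number.

\section{Chow rings of matroids}\label{sec:matroids}

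In this section we recall the structure of $A(M)$. The rings $A(M)$ and $K(M)$ depend only on the lattice of flats, and so do the properties of being realizable or algebraic. We therefore assume from now on that $M$ is simple.

\subsection{Generators and relations}

\begin{definition}
The \emph{Chow ring} $A(M)$ is the commutative graded ring with one generator $x_F$ of degree $1$ for each nonempty proper flat $F$, subject to the relations
\[
x_Fx_G=0\quad\text{for $F,G$ incomparable},\qquad \sum_{F\ni i}x_F=\sum_{F\ni j}x_F\quad\text{for }i,j\in E.
\]
We set $\alpha=\sum_{F\ni i}x_F$. For a nonempty flat $F$ we set $h_F=\alpha-\sum_{F\subseteq G\subsetneq E}x_G$, so that $h_E=\alpha$.
\end{definition}

We will use the following known facts.

\begin{theorem}\label{thm:known-matroid}
\begin{enumerate}
\item[]
\item \cite[Theorem 6.19]{AHK18} The algebra $\R A(M)$ has Poincar\'e duality of dimension $d$ with respect to its degree map $\deg_M$.
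\item \cite{FY04} Set $x_E=-\alpha$. The monomials $x_{F_1}^{m_1}\cdots x_{F_s}^{m_s}$, where $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_s\subseteq E$ are flats and $0<m_i<\rk F_i-\rk F_{i-1}$, form a basis of $A(M)$.
\item \cite{BES24} The number $\deg_M(h_{F_1}\cdots h_{F_d})$ is $1$ if $\rk(\bigcup_{j\in J}F_j)\geq|J|+1$ for all nonempty $J\subseteq\{1,\dots,d\}$, and it is $0$ otherwise.
\item \cite{DCP95,FY04,AHK18} If $M$ is realizable over $\Bbbk$, then the wonderful compactification $W$ of a realization is a smooth projective rational variety of dimension $d$ with $A(W)\cong A(M)$, compatibly with the degree maps. Over $\C$ this ring is also $H^\bullet(W,\Z)$.
\item \cite{LLPP24} The rings $K(M)$ and $A(M)$ are isomorphic.
\end{enumerate}
\end{theorem}

By (1), a graded homomorphism out of $\R A(M)$ is injective if and only if it is nonzero in degree~$d$.

For distinct $i,j\in E$, let $h_{ij}=h_{ji}$ be the class $h_F$ of the flat $F$ spanned by $i$ and $j$. Thus
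\[
h_{ij}=\sum_{F\ni i,\ F\not\ni j}x_F=\sum_{F\ni j,\ F\not\ni i}x_F .
\]
We say that a set \emph{separates} $i$ and $j$ if it contains exactly one of them.

\begin{lemma}\label{lem:relations}
Let $i,j,k\in E$ be distinct.
\begin{enumerate}
\item If $F$ separates $i$ and $j$, then $h_{ij}x_F=0$. In particular, $h_{ij}^2=0$.
\item We have $h_{ij}h_{ik}=h_{ij}h_{jk}=h_{ik}h_{jk}$.
\item Let $T$ be a tree whose vertex set $B\subseteq E$ has $d+1$ elements. Then $\deg_M\prod_{ij\in T}h_{ij}$ is $1$ if $B$ is a basis, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
A flat which contains $i$ but not $j$ is incomparable with every flat which contains $j$ but not $i$. This gives (1). The difference $h_{ij}-h_{jk}$ is a combination of classes $x_F$ with $F$ separating $i$ and $k$. It is therefore annihilated by $h_{ik}$, and (2) follows by symmetry. Any $m\geq1$ edges of a tree cover at least $m+1$ vertices, so (3) follows from Theorem~\ref{thm:known-matroid}(3).
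\end{proof}

\subsection{Uniqueness of the grading}

The results of this subsection are needed only to compare the conditions of Theorem~\ref{intro_thm:main}. We call a flat of corank $1$ a \emph{hyperplane}.

Let $F$ be a nonempty proper flat of rank $r$ and corank $c$. If we write $\alpha=\sum_{G\ni i}x_G$ with $i\notin F$, then $\alpha x_F$ becomes a sum of products $x_Fx_G$ with $G\supsetneq F$. This gives
\begin{equation}\label{eq:alpha}
\alpha^{c}x_F=0,\qquad\text{and}\qquad \alpha x_F=x_Hx_F\quad\text{if $c=2$ and $H\supset F$ is a hyperplane.}
\end{equation}
The first identity implies $\alpha^{c-1}h_F^r=\alpha^d+(-1)^r\alpha^{c-1}x_F^r$. By Theorem~\ref{thm:known-matroid}(3), the left hand side has degree $0$ and $\alpha^d$ has degree $1$. Hence
\begin{equation}\label{eq:top}
\alpha^{c-1}x_F^{r}\neq0 .
\end{equation}

\begin{lemma}\label{lem:derivation}
Suppose that $M$ has rank at least $4$. Then a degree-preserving $\C$-linear derivation $\delta$ of $\C\otimes A(M)$ has only one eigenvalue in degree $1$.
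\end{lemma}

\begin{proof}
We use the basis of Theorem~\ref{thm:known-matroid}(2), up to sign. In degree $1$ it consists of $\alpha$ and the $x_G$ for proper flats $G$ of rank at least $2$. All flats in this proof are of this kind.

Let $H$ be a hyperplane. Then $x_H$ annihilates $\alpha$ and the $x_G$ with $G\not\subseteq H$. The products $x_Hx_G$ with $G\subseteq H$ are distinct basis elements: they are $x_H^2$, the $\alpha x_G$ with $G$ of corank $2$, and the $x_Gx_H$ with $G$ of corank at least $3$. The products $\alpha^2$ and $\alpha x_G$, for $G$ of corank at least $2$, are basis elements as well.

Write $\delta\alpha=a\alpha+\sum c_Gx_G$, and compare coefficients in $x_H\,\delta\alpha+\alpha\,\delta x_H=0$. As $H$ varies, we find that $c_G=0$ unless $G$ has corank $2$, and that
\[
\delta x_H=\sum_{H'\text{ hyperplane}}m_{HH'}x_{H'}-\sum_{G\subset H\text{ of corank }2}c_Gx_G
\]
for some numbers $m_{HH'}$. For distinct hyperplanes $H,H'$ we obtain
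\[
0=\delta(x_Hx_{H'})=m_{HH'}x_{H'}^2+m_{H'H}x_H^2-2c_G\,\alpha x_G,
\]
where the last term is present if $G=H\cap H'$ has corank $2$. Every flat of corank $2$ arises in this way. Hence $\delta\alpha=a\alpha$, and every $x_H$ is an eigenvector of $\delta$.

Subtracting a multiple of the derivation which acts by $m$ in degree $m$, we may assume that $\delta\alpha=0$. Then $\delta$ vanishes in degree $d$. Let $F$ have rank $r$ and corank $c$. For every hyperplane $H\not\supseteq F$ we have $x_Hx_F=0$, and so $x_H\,\delta x_F=0$. Thus no $x_G$ with $G\subseteq H$ occurs in $\delta x_F$. Every flat is an intersection of hyperplanes, so $\delta x_F$ is a combination of $\alpha$ and the $x_G$ with $G\supseteq F$. Let $b$ be the coefficient of $x_F$. By \eqref{eq:alpha},
\[
0=\delta(\alpha^{c-1}x_F^r)=rb\,\alpha^{c-1}x_F^r,
\]
so $b=0$ by \eqref{eq:top}. Therefore $\delta$ is strictly triangular in degree $1$.
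\end{proof}

\begin{corollary}\label{cor:grading}
Suppose that $M$ has rank at least $4$. Let $R=\bigoplus_{m\geq0}R^m$ be a graded $\R$-algebra with $R^0=\R$ and $R^1\neq0$. If $R\cong\R A(M)$ as $\R$-algebras, then the two are also isomorphic as graded algebras.
\end{corollary}

\begin{proof}
Let $\fm$ be the maximal ideal of $R$. As $\R A(M)$ is generated in degree $1$, it is isomorphic as a graded algebra to $\bigoplus_s\fm^s/\fm^{s+1}$. The derivation of $R$ which acts by $m$ on $R^m$ induces a diagonalizable derivation of this algebra. By Lemma~\ref{lem:derivation} it acts on $\fm/\fm^2$ by a single positive integer $e$, and so it acts on $\fm^s/\fm^{s+1}$ by $se$. Since $R^1\neq0$, we have $e=1$. Hence $\fm^s=\bigoplus_{m\geq s}R^m$, and the claim follows.
\end{proof}

\section{Divisor classes of square zero}\label{sec:square-zero}

In this section we prove two statements about divisors on projective varieties. Both start from the vanishing of a product of two divisor classes. The characteristic of $\Bbbk$ is arbitrary.

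\subsection{The Hodge index theorem and Fujita approximation}

For a symmetric bilinear form $q$ we write $q(a)=q(a,a)$.

\begin{lemma}\label{lem:lorentz}
Let $q$ be a real symmetric bilinear form with at most one positive eigenvalue, and let $e$ be a vector with $q(e)>0$.
\begin{enumerate}
\item We have $q(a)q(e)\leq q(a,e)^2$ for all $a$.
\item If $q(a),q(b),q(a,e),q(b,e)\geq0$, then $0\leq q(e)q(a,b)\leq 2q(a,e)q(b,e)$.
\item If $q(a)\geq 0$, $q(a,e)\neq0$ and $q(a,b)=0$, then $q(b)\leq0$. If in addition $q$ is non-degenerate and $q(b)=0$, then $b$ is a multiple of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may divide by the kernel of $q$ and assume $q(e)=1$. Write $a=a_0e+a'$ and $b=b_0e+b'$ with $a',b'\in e^\perp$. Then $q(a,b)=a_0b_0-\langle a',b'\rangle$ for a Euclidean inner product on $e^\perp$, and $q(a)\geq0$ means $|a'|\leq|a_0|$. All three statements follow from the Cauchy--Schwarz inequality and its equality case.
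\end{proof}

We use the Hodge index theorem in the following form \cite[Exp.~XIII]{SGA6}. If $V$ is smooth and projective of dimension $n\geq2$ and $H$ is a rational ample class, then the form $(a,b)\mapsto abH^{n-2}$ on $N^1(V)$ is non-degenerate and has exactly one positive eigenvalue. By pulling back to an alteration and taking limits, this form has at most one positive eigenvalue for every projective variety $V$ and every nef class $H$. We also use the Khovanskii--Teissier inequality $(P^2P')^3\geq (P^3)^2\,P'^3$ for nef classes on a projective threefold \cite[Section 1.6]{Laz04}, and the following results.

\begin{theorem}\label{thm:fujita}
Let $Y$ be a smooth projective threefold.
\begin{enumerate}
\item For every big class $L\in N^1(Y)$ there is a sequence of projective birational morphisms $\pi\colon Y'\to Y$ and decompositions $L=P+N$ in $N^1(Y')$, with $P$ ample and $N$ effective, along which $P^3\to\vol(L)$ and $P^2N\to0$.
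\item A class $a\in N^1(Y)$ is pseudoeffective if and only if $aH_1H_2\geq0$ for all projective birational morphisms $Y'\to Y$ and all ample classes $H_1,H_2$ on $Y'$.
\end{enumerate}
\end{theorem}

These are Fujita's approximation theorem and the orthogonality and duality theorems of \cite{BDPP13}; see \cite[Theorems 11.4.4, 11.4.21 and 11.4.15]{Laz04}. For positive characteristic see \cite{Tak07} and \cite[Section 5]{Das}. We call a decomposition as in (1) a \emph{Fujita approximation} of $L$. It always satisfies $0<P^3\leq\vol(L)$.

\subsection{A Morse inequality}

We first show that a class of square zero satisfies a weak form of an inequality which is known for nef classes.

\begin{lemma}\label{lem:morse}
Let $Y$ be a smooth projective threefold, and let $y\in N^1(Y)$ satisfy $y^2\equiv0$ and $y\ell^2>0$. Let $\pi\colon Y'\to Y$ be a projective alteration, and let $P,H_1,H_2$ be nef classes on $Y'$. Then
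\[
yH_1H_2\geq0\qquad\text{and}\qquad (P^3)(yH_1H_2)\leq 4(yP^2)(PH_1H_2).
\]
In particular $y$ is pseudoeffective, and if $\pi$ is birational, then so is $4(yP^2)\,\pi_*P-(P^3)\,y$.
\end{lemma}

\begin{proof}
For the inequalities we may assume that $Y'$ is smooth, and by continuity that $P,H_1,H_2$ are rational and ample. On $Y'$ we still have $y\neq0$ and $y^2\equiv0$, by the projection formula.

Let $H$ be any real ample class on $Y'$. The form $(a,b)\mapsto abH_2$ is negative definite on the orthogonal complement of $H$, and $y$ is a nonzero isotropic vector. Hence $yHH_2\neq0$. The ample cone is connected, so the sign of $yH_1H_2$ does not depend on $H_1$. By symmetry it does not depend on $H_2$ either. Taking both classes close to the pullback of $\ell$, we see that it is positive.

We can now apply Lemma~\ref{lem:lorentz}(2) with $e=P$ to the forms $abH_1$ and $abP$. This gives
\[
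(P^2H_1)(yH_1H_2)\leq2(yPH_1)(PH_1H_2)\qquad\text{and}\qquad (P^3)(yPH_1)\leq2(yP^2)(P^2H_1).
\]
Multiply the first inequality by $P^3$, insert the second, and divide by $P^2H_1>0$. This proves the claimed inequality. The last assertion follows from Theorem~\ref{thm:fujita}(2), by pulling back to a common birational model.
\end{proof}

\subsection{The nefness criterion}

A class of square zero need not be nef up to sign, as the following example shows.

\begin{example}
Let $Y$ be the product of $\p^1$ with the Hirzebruch surface which has a section $\sigma$ of self-intersection $-2$ and fiber $f$. Let $y_1$ and $y_2$ be the pullbacks of $\sigma+f$ and $f$, and let $y_3$ be the pullback of a point of $\p^1$. Then $y_i^2=0$ and $y_1y_2y_3=1$, but neither $y_1$ nor $-y_1$ is nef. The divisor $D=\sigma\times\p^1$ has $y_1y_3D=-1$.
\end{example}

\begin{theorem}\label{thm:nef}
Let $Y$ be a smooth projective threefold, and let $y_1,y_2,y_3\in N^1(Y)$ satisfy $y_1y_2y_3\neq0$. Suppose that $y_i^2D=0$ and $y_iy_jD\geq0$ for all $i,j$ and all prime divisors $D$. Then either all $y_i$ are nef or all $-y_i$ are nef.
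\end{theorem}

\begin{proof}
The $y_i$ are nonzero and isotropic for the form $ab\ell$, so $y_i\ell^2\neq0$. Suppose that $y_i\ell^2$ and $y_j\ell^2$ have opposite signs. Then $y_iy_j\ell\leq0$ by Lemma~\ref{lem:lorentz}(2), and hence $y_iy_j\ell=0$. By Lemma~\ref{lem:lorentz}(3) the two classes are proportional, which contradicts $y_1y_2y_3\neq0$. After a common change of sign we may therefore assume that $y_i\ell^2>0$ for all $i$.

By Lemma~\ref{lem:morse} the $y_i$ are pseudoeffective. Each product $y_iy_j$ is nonnegative on pseudoeffective classes, so $\lambda=y_1y_2y_3$ is positive. By symmetry it suffices to show that $y_1$ is nef. For $t\geq1$ we set
\[
L_t=ty_1+y_2+y_3,\qquad v(t)=\vol(L_t).
\]

\emph{Step 1: the classes $L_t$ are big.} It suffices to treat $L_1$. Let $\varepsilon>0$, and let $P+N$ be a Fujita approximation of the big class $L_1+\varepsilon\ell$. Applying Lemma~\ref{lem:morse} to each $y_i$ and summing, we see that $4(L_1P^2)\pi_*P-(P^3)L_1$ is pseudoeffective. We intersect it with $L_1^2=2\sum_{i<j}y_iy_j$, and then use Lemma~\ref{lem:lorentz}(1) for the form $abP$. This gives
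\[
(P^3)(L_1^3)\leq4(L_1P^2)(L_1^2P)\leq 4(L_1P^2)^3/P^3 .
\]
Moreover $0\leq L_1P^2\leq P^3+P^2N$. In the limit we get $6\lambda=L_1^3\leq4\vol(L_1+\varepsilon\ell)$. The volume is continuous, so $\vol(L_1)>0$.

\emph{Step 2: we have $v(2t)\leq\frac{27}{8}v(t)$.} Let $P+N$ be a Fujita approximation of $L_t$. Intersecting the pseudoeffective class $4(y_3P^2)\pi_*P-(P^3)y_3$ with $y_1y_2$ gives
\[
\lambda P^3\leq4(y_3P^2)(Py_1y_2)\leq4(y_3P^2)(L_ty_1y_2)=4\lambda\,(y_3P^2).
\]
Thus $y_3P^2\geq P^3/4$, and in the same way $y_2P^2\geq P^3/4$. Since $L_tP^2=P^3+P^2N$, it follows that
\begin{equation}\label{eq:half}
t\,y_1P^2\leq\tfrac12P^3+P^2N .
\end{equation}
Let $P'+N'$ be a Fujita approximation of $L_{2t}=L_t+ty_1$. On a common model, the Khovanskii--Teissier inequality and \eqref{eq:half} give
\[
(P'^3)^{1/3}(P^3)^{2/3}\leq P'P^2\leq L_{2t}P^2\leq\tfrac32P^3+2P^2N .
\]
The claim follows by passing to the limit. As $27/8<4$, we conclude that $v(t)/t^2\to0$ when $t$ runs through the powers of $2$.

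\emph{Step 3: we have $y_1D\ell\geq0$ for every prime divisor $D$.} For each power $t$ of $2$, choose a Fujita approximation $L_t=P+N$ with $P^2N\leq P^3/2$, and set $w_t=\pi_*P/t\in N^1(Y)$. By \eqref{eq:half} we have $y_1P^2\leq P^3/t$. Together with Lemma~\ref{lem:morse}, this shows that $4w_t-y_1$ is pseudoeffective.

By Step 1 there is a constant $C>0$ such that $CL_1-\ell$ is pseudoeffective. Then $\ell P^2\leq CL_tP^2\leq2CP^3$. Lemma~\ref{lem:lorentz}(2) for the form $abP$ now gives
\[
0\leq y_1w_t\ell=\frac{y_1\ell P}{t}\leq\frac{2(y_1P^2)(\ell P^2)}{tP^3}\leq\frac{4C\,v(t)}{t^2}.
\]
The class $P$ is a positive combination of very ample divisors, which we may choose so that their images do not contain a given prime divisor $D$. Hence $w_tD\ell\geq0$ for all $D$. As $w_t$ is effective, we also get $w_t^2\ell\geq0$.

Both $w_t$ and $L_1-w_t$ are pseudoeffective, so the $w_t$ lie in a compact set. Let $w$ be the limit of a convergent subsequence. By Step 2 we have $y_1w\ell=0$, while $w^2\ell\geq0$. So $w=cy_1$ for some $c\in\R$, by Lemma~\ref{lem:lorentz}(3). Since $4w-y_1$ is pseudoeffective, $c\geq1/4$. The claim follows from $wD\ell\geq0$.

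\emph{Step 4: the class $y_1$ is nef.} Let $\Gamma\subset Y$ be an irreducible curve, and let $Y''$ be a smooth projective alteration of the blow-up of $Y$ along $\Gamma$. Some prime divisor $D\subset Y''$ maps onto $\Gamma$. Let $\ell''$ be an ample class on $Y''$. The hypotheses of the theorem hold on $Y''$ by the projection formula, and the normalization of signs is unchanged by Lemma~\ref{lem:morse}. Thus Step 3 applies on $Y''$ and gives $y_1D\ell''\geq0$. The curve class $D\ell''$ pushes forward to a positive multiple of $\Gamma$, so $y_1\cdot\Gamma\geq0$.
\end{proof}

\subsection{Classes annihilated by a big and nef class}

Let $X$ be a smooth projective variety of dimension $d\geq3$ with a fixed ample class $\ell$. We write $Q(a,b)=ab\ell^{d-2}$.

\begin{definition}
A nef class $P$ is \emph{trivial on} a prime divisor $D$ if $Q(P,D)=0$.
\end{definition}

A sum of nef classes is trivial on $D$ if and only if every summand is. If $P$ is trivial on $D$, then
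\begin{equation}\label{eq:trivial}
PDz\ell^{d-3}=0\qquad\text{for all }z\in N^1(X),
\end{equation}
because $PD(m\ell\pm z)\ell^{d-3}\geq0$ for large $m$. The proof of the next lemma follows the strategy of \cite{SvH23,HX23}: correct the class so that the Hodge index theorem applies on every divisor.

\begin{lemma}\label{lem:exceptional}
Let $P\in N^1(X)$ be big and nef, and let $x\in N^1(X)$ satisfy $Px\equiv0$. Then $x$ is a real linear combination of classes of prime divisors on which $P$ is trivial.
\end{lemma}

\begin{proof}
Let $V$ be the span of these classes. Both $V$ and $x$ lie in the $Q$-orthogonal complement of $P$, on which $Q$ is negative definite. Subtracting an element of $V$ from $x$, we obtain a class $\beta$ which is $Q$-orthogonal to $V$. By \eqref{eq:trivial} we have $P\beta z\ell^{d-3}=0$ for all $z$.

Let $D$ be any prime divisor. The form $q(a,b)=abD\ell^{d-3}$ has at most one positive eigenvalue, and $q(\ell)>0$. If $P$ is trivial on $D$, then $q(\ell,\beta)=Q(\beta,D)=0$. Otherwise $q(P)\geq0$, $q(P,\ell)>0$ and $q(P,\beta)=0$. In both cases Lemma~\ref{lem:lorentz}(3) gives $\beta^2D\ell^{d-3}\leq0$.

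As $P$ is big, $P-\varepsilon\ell$ is pseudoeffective for some $\varepsilon>0$. Hence $0=\beta^2P\ell^{d-3}\leq\varepsilon Q(\beta)$, which forces $\beta=0$.
\end{proof}

We will apply this lemma to an unknown variety, and also to the permutohedral threefold $\Pi$. This is the toric variety whose Chow ring is that of the Boolean matroid on $\{1,2,3,4\}$. Its invariant divisors $x_S$ are indexed by the nonempty proper subsets $S$, and $h_{ij}$ is the class of a fiber of the toric morphism $t_j/t_i\colon\Pi\to\p^1$.

\begin{corollary}\label{cor:five}
The ideal of $\R A(\Pi)$ generated by any five of the six classes $h_{ij}$ contains $\R A^2(\Pi)$.
\end{corollary}

\begin{proof}
By Poincar\'e duality we must show that a class $x\in N^1(\Pi)$ annihilated by the five classes is zero. The corresponding morphism $\Pi\to(\p^1)^5$ is injective on the dense torus, so the sum of the five classes is big and nef. By Lemma~\ref{lem:exceptional} it suffices to see that the morphism contracts no prime divisor to a point. Such a divisor would be one of the $x_S$. But $t_j/t_i$ is non-constant on $x_S$ whenever $S$ does not separate $i$ and $j$, and there are at least two such pairs.
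\end{proof}

\section{From embeddings to realizations}\label{sec:realization}

In this section we prove the main theorems. Let $d\geq3$, let $X$ be a smooth complete variety, and let $\varphi\colon\R A(M)\to\R A_\num(X)$ be an injective homomorphism of graded algebras.

There is a subvariety $V\subseteq X$ of dimension $d$ with $\varphi(\alpha^d)\cdot V\neq0$. If we compose $\varphi$ with the pullback to a smooth projective alteration of $V$, the result is nonzero in degree $d$ and hence injective. We may therefore assume that \emph{$X$ is smooth and projective of dimension $d$}. Then the degree map of $X$ restricts to a nonzero multiple of $\deg_M$. We denote elements of $\R A(M)$ and their images by the same symbols.

Let $I=\{1,2,3,4\}$ be an independent set of $M$. The class $h_{12}h_{13}h_{14}$ depends only on $I$, by Lemma~\ref{lem:relations}(2), and we denote it by $\gamma_I$. By Lemma~\ref{lem:relations}(3), its product with some $d-3$ divisor classes is nonzero. So the polynomial $z\mapsto\gamma_Iz^{d-3}$ on $N^1(X)$ is nonzero, and we can fix an ample class $\ell$ such that
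\begin{equation}\label{eq:generic}
\gamma_I\ell^{d-3}\neq0\qquad\text{for all independent sets $I$ with four elements.}
\end{equation}

\subsection{Nefness}

\begin{proposition}\label{prop:nef}
Either all the classes $h_{ij}$ are nef on $X$, or all the classes $-h_{ij}$ are.
\end{proposition}

\begin{proof}
The class $h_{ij}$ is nonzero and $Q$-isotropic, so $h_{ij}\ell^{d-1}\neq0$. Let $\varepsilon_{ij}$ be the sign of this number.

Let $\{1,2,3,4\}$ be independent, and let $\Gamma\subset X$ be an irreducible curve. By Bertini's irreducibility theorem, $d-3$ general hypersurface sections of large degree through $\Gamma$ cut out an irreducible threefold containing $\Gamma$. Its class is a positive multiple of $\ell^{d-3}$. Let $Y$ be a smooth projective alteration of this threefold. We check the hypotheses of Theorem~\ref{thm:nef} for the pullbacks of $h_{12},h_{13},h_{14}$ to $Y$.

The squares vanish by Lemma~\ref{lem:relations}(1), and the triple product is nonzero by \eqref{eq:generic}. Let $D\subset Y$ be a prime divisor, and consider the form $(a,b)\mapsto abD$. By Lemma~\ref{lem:relations}, the classes $h_{12},h_{13},h_{23}$ are isotropic, and their three pairwise products have a common value $c$. The classes
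\[
h_{12}-h_{13}\qquad\text{and}\qquad h_{12}+h_{13}-2h_{23}
\]
are then orthogonal, with squares $-2c$ and $-6c$. The form has at most one positive eigenvalue, so $h_{12}h_{13}D=c\geq0$. The other two pairs are treated in the same way.

Hence there is a sign $\varepsilon$ such that $\varepsilon h_{12},\varepsilon h_{13},\varepsilon h_{14}$ are nef on $Y$. Intersecting with $\ell^2$ shows that $\varepsilon=\varepsilon_{12}=\varepsilon_{13}=\varepsilon_{14}$. In particular $\varepsilon_{12}h_{12}\cdot\Gamma\geq0$.

Every independent set with two or three elements extends to one with four. We conclude that each $\varepsilon_{ij}h_{ij}$ is nef, and that $\varepsilon_{ij}=\varepsilon_{ik}$ if $\{i,j,k\}$ is independent. If $\{i,j,k\}$ is dependent, then $h_{ij}=h_{ik}$. So all the signs agree.
\end{proof}

After multiplying $\varphi$ by $(-1)^m$ in degree $m$ if necessary, we may assume that all $h_{ij}$ are nef.

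\subsection{Boundary divisors}

We now replace numerical classes by actual divisors. For a wonderful compactification, the divisor $Z_i$ below can be taken to be the total transform of the $i$-th hyperplane.

\begin{proposition}\label{prop:divisors}
There are numerically equivalent divisors $Z_i$ on $X$, for $i\in E$, with integer coefficients and with the following property. For $i\neq j$, write $Z_i-Z_j=Z_{ij}-Z_{ji}$, where $Z_{ij}$ and $Z_{ji}$ are effective without common components. Then $Z_{ij}$ and $Z_{ji}$ are disjoint, and $Z_{ij}\equiv c_{ij}h_{ij}$ for some $c_{ij}>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: divisors with real coefficients.} For a nonempty proper flat $F$, consider the nef class
\[
P_F=\sum_{i\in F,\ j\notin F}h_{ij}.
\]
Some basis $B$ meets both $F$ and its complement, and there is a tree on $B$ all of whose edges join $F$ to its complement. By Lemma~\ref{lem:relations}(3) we get $P_F^d>0$, so $P_F$ is big. By Lemma~\ref{lem:relations}(1) we have $P_Fx_F=0$. Lemma~\ref{lem:exceptional} therefore gives an $\R$-divisor $\Delta_F\equiv x_F$ such that $h_{ij}$ is trivial on every component of $\Delta_F$ whenever $F$ separates $i$ and $j$. Set $Z_i=\sum_{F\ni i}\Delta_F$. Then for all $i\neq j$:
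\begin{equation}\label{eq:conditions}
Z_i\equiv Z_j,\quad\text{and $h_{ij}$ is trivial on every component of $Z_i-Z_j$.}
\end{equation}

\emph{Step 2: the $Z_i$ are distinct.} This needs proof, because we do not know that the $\Delta_F$ are effective or have distinct components. Call the two given elements $1$ and $2$, and extend them to an independent set $I=\{1,2,3,4\}$. The assignment
\[
x_S\mapsto\sum_{F\cap I=S}x_F
\]
respects the defining relations, so it gives a homomorphism $\iota\colon A(\Pi)\to A(M)$. It sends $h_{ij}$ to $h_{ij}$ for $i,j\in I$. Set $\Delta'_S=\sum_{F\cap I=S}\Delta_F$. Then $\Delta'_S\equiv\iota(x_S)$, and
\[
Z_1-Z_2=\sum_{S\ni1,\ S\not\ni2}\Delta'_S-\sum_{S\ni2,\ S\not\ni1}\Delta'_S .
\]

In $A(\Pi)$ we have $x_{\{1\}}\neq x_{\{2,3,4\}}$, since their product is zero while $x_{\{2,3,4\}}^3\neq0$ by \eqref{eq:top}. By Poincar\'e duality there is a class $\rho\in\R A^2(\Pi)$ with
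\[
\rho\cdot(x_{\{1\}}-x_{\{2,3,4\}})=h_{12}h_{13}h_{14}.
\]
Let $\cD$ be the set of prime divisors of $X$ on which $h_{12},h_{13},h_{14}$ are all trivial. Define a linear function on $\R$-divisors by
\[
\mu\Big(\sum_Da_DD\Big)=\sum_{D\in\cD}a_D\;\iota(\rho)D\ell^{d-3}.
\]
Let $S$ be different from $\{1\}$ and $\{2,3,4\}$. Then at least five of the six pairs in $I$ are separated by $S$ or by $\{1\}$. So if $D\in\cD$ is a component of $\Delta'_S$, then at least five of the $h_{ij}$ with $i,j\in I$ are trivial on $D$. By Corollary~\ref{cor:five} and \eqref{eq:trivial}, we get $\iota(\rho)D\ell^{d-3}=0$. Hence $\mu(\Delta'_S)=0$. On the other hand, all components of $\Delta'_{\{1\}}$ and $\Delta'_{\{2,3,4\}}$ lie in $\cD$. Therefore
\[
\mu(Z_1-Z_2)=\iota\big(\rho\cdot(x_{\{1\}}-x_{\{2,3,4\}})\big)\,\ell^{d-3}=\gamma_I\ell^{d-3},
\]
which is nonzero by \eqref{eq:generic}. So $Z_1\neq Z_2$.

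\emph{Step 3: integer coefficients.} Consider all tuples of $\R$-divisors supported on the union of the supports of the $Z_i$. Those which satisfy \eqref{eq:conditions} form a linear subspace defined over $\Q$. The tuples with distinct entries form an open subset of it, which is nonempty by Step 2. Choosing a rational point of this subset and clearing denominators, we may assume that the $Z_i$ have integer coefficients.

\emph{Step 4: disjointness.} By \eqref{eq:conditions} we have $Q(Z_{ij},h_{ij})=0$ and $Z_{ij}\equiv Z_{ji}$. Since $Z_{ij}$ and $Z_{ji}$ have no common component,
\[
Q(Z_{ij})=Q(Z_{ij},Z_{ji})\geq0 .
\]
Lemma~\ref{lem:lorentz}(3) shows that equality holds and that $Z_{ij}\equiv c_{ij}h_{ij}$ for some $c_{ij}\in\R$. Two distinct prime divisors which meet do so in codimension $2$, so $Q(Z_{ij},Z_{ji})=0$ implies that $Z_{ij}$ and $Z_{ji}$ are disjoint. They are not both zero, and hence $c_{ij}>0$.
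\end{proof}

By Lemma~\ref{lem:relations}(3), for every set $B\subseteq E$ with $d+1$ elements and every $i\in B$,
\begin{equation}\label{eq:bases}
\prod_{j\in B\setminus\{i\}}Z_{ij}\neq0\iff B\text{ is a basis of }M.
\end{equation}

\subsection{Realizations}

\begin{proof}[Proof of Theorem~\ref{intro_thm:embedding}]
We use only three properties of the divisors of Proposition~\ref{prop:divisors}: the difference $Z_i-Z_j=Z_{ij}-Z_{ji}$ is numerically trivial, the effective divisors $Z_{ij}$ and $Z_{ji}$ are disjoint, and \eqref{eq:bases} holds. By the Hodge index theorem, a divisor $Z$ is numerically trivial if and only if $Z\ell^{d-1}=Z^2\ell^{d-2}=0$. So all three properties are preserved if we spread out $X$, $\ell$ and the divisors over a finitely generated subring of $\Bbbk$, shrink the base, and pass to any geometric fiber. We may thus assume that $\Bbbk=\C$ in case (1), and that $\Bbbk=\overline{\F}_p$ in case (2). Here we use that a matroid realizable over $\C$ is realizable over $\overline{\Q}$, by the Nullstellensatz. Fix an element $0\in E$.

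(1) The line bundle $\cO(Z_i-Z_0)$ has first Chern class zero in $H^2(X,\R)$, so it carries a flat Hermitian metric. In a local holomorphic frame of norm $1$, its canonical meromorphic section becomes a meromorphic function $u_i$ with divisor $Z_i-Z_0$. This function is unique up to a constant of absolute value $1$. Hence $\omega_i=du_i/u_i$ is a well-defined holomorphic $1$-form on the complement $U$ of all the $Z_i$.

The divisor of $u_j/u_i$ is $Z_{ji}-Z_{ij}$. Its zeros and poles are disjoint, so $u_j/u_i$ is locally a holomorphic map to $\p^1$, well-defined up to a rotation. The pullbacks of the Fubini--Study form therefore glue to a smooth closed $(1,1)$-form $\eta_{ij}$ on $X$. By the Poincar\'e--Lelong formula,
\[
\eta_{ij}=\frac{\sqrt{-1}}{2\pi}\,\partial\bar\partial\log\big(1+|u_j/u_i|^2\big)+[Z_{ij}]
\]
as currents. The function $|u_j/u_i|$ is globally defined, so $\eta_{ij}$ represents the class of $Z_{ij}$. On $U$, the form $\eta_{ij}$ is a positive function times $\sqrt{-1}\,(\omega_j-\omega_i)\wedge\overline{(\omega_j-\omega_i)}$. It follows that
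\[
\prod_{j\in B\setminus\{i\}}Z_{ij}=\int_U\ \bigwedge_{j\in B\setminus\{i\}}\eta_{ij}
\]
is nonzero if and only if the holomorphic $d$-form $\bigwedge_{j\in B\setminus\{i\}}(\omega_j-\omega_i)$ is not identically zero. By \eqref{eq:bases}, this happens exactly when $B$ is a basis. Choose a point $x\in U$ at which none of the forms attached to bases vanishes, and consider the vectors
\[
(1,\omega_i(x))\in\C\oplus T_x^*X\cong\C^{d+1},\qquad i\in E.
\]
Any $d+1$ of them are linearly independent if and only if they are indexed by a basis of $M$. So they realize $M$.

(2) Over $\overline{\F}_p$, every numerically trivial line bundle on a smooth projective variety has finite order. So there are an integer $m>0$ and rational functions $u_i$ with divisors $m(Z_i-Z_0)$. Each $u_j/u_i$ is a morphism $X\to\p^1$ whose fiber over $\infty$ is $mZ_{ij}$. By \eqref{eq:bases}, the morphism
\[
(u_j/u_i)_{j\in B\setminus\{i\}}\colon X\to(\p^1)^d
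\]
is dominant if and only if $B$ is a basis. Let $z$ be a new variable, so that the field $\Bbbk(X)(z)$ has transcendence degree $d+1$. Then the elements $zu_j$ with $j\in B$ are algebraically independent if and only if $B$ is a basis. Hence $M$ is algebraic.
\end{proof}

\subsection{\texorpdfstring{$K$}{K}-rings, cohomology rings and volume polynomials}

\begin{proof}[Proof of Theorem~\ref{intro_thm:main}]
By Theorem~\ref{thm:known-matroid}(1) and (4), the wonderful compactification shows that (1) implies (3), (5) and (6). By Theorem~\ref{intro_thm:embedding}, (2) implies (1).

For a smooth complete variety $X$, the Chern character gives an isomorphism $\R K_\num(X)\cong\R A_\num(X)$; see \cite[Section 2.3]{DGM26}. Together with Theorem~\ref{thm:known-matroid}(5), this shows that (3) and (4) are equivalent.

Suppose that (3) holds. The complement of a nonempty affine open subset of $X$ is a divisor, and it has positive degree on every curve meeting that subset. So $\R A^1_\num(X)\neq0$, and Corollary~\ref{cor:grading} gives (2).

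Suppose that (5) holds. Multiplication by $p-q$ on $H^{p,q}(X)$ is a degree-preserving derivation of $H^\bullet(X,\C)$, and it annihilates a K\"ahler class. By Lemma~\ref{lem:derivation} we get $H^{2,0}(X)=0$. Hence $X$ is projective by Kodaira's theorem, and $H^2(X,\R)$ is spanned by divisors. As $H^2(X,\R)$ generates the cohomology ring, all of $H^\bullet(X,\R)$ is spanned by algebraic classes. Poincar\'e duality then gives $H^\bullet(X,\R)=\R A_\num(X)$, and (3) follows.

Finally, suppose that (6) holds. By polarization, $\varphi$ preserves the degree of every product of $d$ classes. Let $F$ and $G$ be incomparable flats, and let $\rho=\varphi(x_F)\varphi(x_G)\in H^4(X,\R)$. Since $\varphi$ is surjective, $\rho$ pairs to zero with every product of $d-2$ divisor classes. The curve class $\rho\ell^{d-3}$ is thus numerically trivial. Numerical and homological equivalence agree for curves, by the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes, so $\rho\ell^{d-3}=0$. If $d=3$, this says that $\rho=0$. If $d\geq4$, then $\rho$ is a real primitive class of type $(2,2)$ with $\rho^2\ell^{d-4}=0$, and $\rho=0$ by the Hodge--Riemann relations. So $\varphi$ extends to a graded homomorphism $\R A(M)\to\R A_\num(X)$ which is nonzero in degree $d$. This gives (2).
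\end{proof}

\section{Further examples and applications}\label{sec:examples}

\subsection{Matroids of rank three}

The assumption on the rank cannot be weakened.

\begin{example}\label{ex:rank-three}
Let $M$ have rank $3$, with $m$ flats of rank $2$. The class $\alpha$ and the classes $x_F$ of these flats form an orthogonal basis of $A^1(M)$, with $\deg_M(\alpha^2)=1$ and $\deg_M(x_F^2)=-1$. So $A(M)$ is the Chow ring of the blow-up of $\p^2$ at any $m$ distinct points, and conditions (2)--(6) of Theorem~\ref{intro_thm:main} hold whether or not $M$ is realizable. Adding a coloop does not affect realizability, so the Chow ring of the resulting matroid of rank $4$ does detect whether $M$ is realizable.
\end{example}

\subsection{Snapper polynomials}

The Snapper polynomial $\Snap_M$ has one variable $t_F$ for each nonempty flat. It has degree $d$, and its top homogeneous part is $\Vol_M=\frac1{d!}\deg_M\big((\sum t_Fh_F)^d\big)$; see \cite{LLPP24,DGM26}. This single polynomial also detects realizability.

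\begin{corollary}
Let $M$ have rank at least $4$. Suppose that a smooth projective complex variety $X$ has line bundles $\cL_F$ which span $N^1(X)$ and satisfy
\[
\chi\Big(X,\bigotimes_F\cL_F^{t_F}\Big)=\Snap_M\big((t_F)_F\big)
\]
for all integers $t_F$. Then $M$ is realizable over $\C$.
\end{corollary}

\begin{proof}
Comparing top homogeneous parts shows that $\dim X=d$, and that the intersection forms of $N^1(X)$ and $\R A^1(M)$ pull back to the same $d$-linear form in the variables $t_F$. Neither intersection form has a kernel, by the Hodge index theorem and by Poincar\'e duality, respectively. Hence $h_F\mapsto c_1(\cL_F)$ defines an isomorphism $\R A^1(M)\to N^1(X)$ as in Theorem~\ref{intro_thm:main}(6).
\end{proof}

\subsection{Dependence on the characteristic}

\begin{proof}[Proof of Corollary~\ref{intro_cor}]
The V\'amos matroid has rank $4$ and is not algebraic over any field \cite{IM75}. In particular it is not realizable, so (1) follows from Theorem~\ref{intro_thm:embedding}.

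For every prime $p$, Lindstr\"om \cite{Lin85} gave a matroid which is realizable over $\F_p$ and is algebraic only in characteristic $p$. After adding a coloop if necessary, it has rank at least $4$. Let $W$ be its wonderful compactification over $\overline{\F}_p$. Then (2) follows from Theorems~\ref{thm:known-matroid} and~\ref{intro_thm:embedding}.
\end{proof}

\begin{example}
Let $W$ be obtained from $\p^3$ over $\overline{\F}_p$ by blowing up all $\F_p$-rational points, and then the strict transforms of all $\F_p$-rational lines. Achinger and Zdanowicz \cite{AZ17} used blow-ups of this kind to give varieties which do not lift to characteristic $0$. The variety $W$ is the wonderful compactification of the arrangement of all $\F_p$-rational planes, whose matroid is not realizable over $\C$. By Theorem~\ref{intro_thm:main}(6), no smooth projective complex threefold even has the same cubic form on its real N\'eron--Severi space as $W$.
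\end{example}

We close with two problems which our arguments leave open.

\begin{question}\label{q:char-p}
In characteristic $p$ and rank at least $4$, the matroids whose Chow rings embed in a numerical Chow ring lie between the realizable and the algebraic matroids. Which matroids are they?
\end{question}

\begin{question}
Is every embedding as in Theorem~\ref{intro_thm:main}(2), with $X$ simply connected, induced up to scaling by a morphism from $X$ to the toric variety of the Bergman fan of $M$?
\end{question}

\end{document}
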